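\documentclass{llncs}
\usepackage{fullpage,amsmath,amssymb}
\begin{document}

\title{The Optimal Space--Time Tradeoff for\\ Submatrix Maximum Queries in Monge Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the space needed for submatrix maximum queries in an $n\times n$ Monge matrix whose entries are accessed by comparisons. For every $\log\log n\le t\le n/\log n$, query time $O(t)$ can be achieved with $O(n\alpha(n)/t)$ \emph{bits}, and not with asymptotically fewer. Here $\alpha$ is the inverse Ackermann function. At the optimal query time $O(\log\log n)$ our data structure takes $o(n)$ bits and is built in $o(n\log n)$ time. The best previous one [Gawrychowski, Mozes and Weimann, TALG'20] takes $O(n)$ \emph{words} and is built in $O(n\log n)$ time.

\medskip

The same space--time tradeoff holds for partial Monge matrices of a given shape. For full matrices our construction time is optimal when $t\ge\alpha(n)\log n$, and is always within a factor $O(\alpha(n))$ of optimal.
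\end{abstract}

\section{Introduction}

We call a matrix $M$ \emph{Monge} if $M[i,c]+M[i',c']\ge M[i,c']+M[i',c]$ whenever $i<i'$ and $c<c'$. Such matrices are common in optimization and geometry~\cite{BKR96}. They are seldom stored, since an entry can usually be computed on demand. The memory needed to answer queries about $M$ is then the size of an auxiliary data structure, or \emph{index}. We study indexes that locate the largest entry in a query rectangle $R\times C$, where $R$ is an interval of rows and $C$ an interval of columns.

Kaplan, Mozes, Nussbaum and Sharir~\cite{KMNS} gave an index of $O(n\log n)$ words with $O(\log^2 n)$ query time, and applied it to empty-rectangle queries and planar graphs. Gawrychowski, Mozes and Weimann~\cite{GMW14} improved the bounds to $O(n)$ words and $O(\log n)$ time. They later reduced the query time to $O(\log\log n)$, also for partial matrices, and showed that this is optimal in space $n\log^{O(1)}n$~\cite{GMW20}.

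This settles the query time but not the space. For range maxima in a one-dimensional array, query time $O(t)$ requires and is achieved by an index of $\Theta(n/t)$ bits~\cite{BDR12,FH11}. A matrix with identical columns is Monge, so $\Omega(n/t)$ bits are needed here too. At the optimal query time this leaves a gap between $n/\log\log n$ and $n\log n$ bits.

\paragraph{\bf Contribution.}
We close this gap for all $\log\log n\le t\le n/\log n$: the optimal index size for query time $O(t)$ is $\Theta(n\alpha(n)/t)$ bits. In particular, the one-dimensional tradeoff does \emph{not} extend to Monge matrices.

Our index (Section~\ref{sec:index}) stores very few breakpoints of upper envelopes explicitly. For the others it stores the approximate positions of two rows that cross at the breakpoint. The precision is $O(1)$ bits on average, and is distributed so that the costs along every search form a geometric series. The index is built in $O(n+(n\alpha(n)/t)\log n)$ time (Section~\ref{sec:build}) and extends to partial matrices (Section~\ref{sec:partial}).

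The matching space lower bound (Section~\ref{sec:lower}) holds even for queries within one column. It is proved in the comparison model, which is the model of~\cite{GMW20}; we do not claim that the factor $\alpha(n)$ is needed if arithmetic on entries is allowed. We also prove that construction takes $\Omega(n+(n/t)\log n)$ time. For $t<\alpha(n)\log n$ a gap of up to $\alpha(n)$ remains in the construction time.

\section{Preliminaries and Our Results}\label{sec:prelim}

We use a word RAM with $\Theta(\log n)$-bit words, in which any two entries of $M$ can be compared in constant time. A query returns a position. Space means the size of the index, excluding temporary working memory. All algorithms are deterministic and all bounds are worst case. Let $A_0(x)=x+1$ and $A_k(x)=A_{k-1}^{(x+1)}(x)$, where the superscript denotes iteration. We write $\alpha=\alpha(n)=\min\{k:A_k(1)\ge n\}$.

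Rows and columns are numbered from $0$. In the upper bounds we make $n$ a power of two by repeating the last row and column, and we order equal entries by position. Then $M$ is \emph{totally monotone} (TM): if $i<i'$ and row $i'$ beats row $i$ in some column, it does so in all later columns. For full matrices we use only that $M$ and its transpose are TM. This property is preserved by taking submatrices and by rotating through $180^\circ$.

For a set $P$ of rows, let $r_P(c)$ be the row of $P$ with the largest entry in column $c$. It is non-decreasing in $c$. If $P$ lies above $Q$, their \emph{breakpoint} $\theta=\theta(P,Q)$ is the first column $c$ with $r_{P\cup Q}(c)\in Q$, or $n$ if there is none. Its \emph{witnesses} are $r_P(\theta-1)$ and $r_Q(\theta)$. If one of these columns does not exist, any row of the corresponding set serves as the witness. Inspecting columns $\theta-1$ and $\theta$ gives the following.

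\begin{proposition}\label{prop:wit}
If $P'\subseteq P$ and $Q'\subseteq Q$ contain the witnesses, then $\theta(P',Q')=\theta(P,Q)$.
\end{proposition}

We use these known results.
\begin{itemize}
\item SMAWK~\cite{SMAWK} finds all column maxima of an $x\times y$ TM matrix in $O(x+y)$ time.
\item The algorithm of Klawe and Kleitman~\cite{KK90} finds the maximum of an $x\times y$ partial Monge matrix in $O(x\alpha(x+y)+y)$ time. (Decompose into staircases~\cite{AK90,GMW14}, transposing if needed.)
\item With $O(x)$ bits and $O(x)$ preprocessing, the following take constant time: rank and select on $x$ bits~\cite{Clark}; depth and level ancestors in an $x$-node tree with nodes named by preorder~\cite{NS14}; and the position of a range maximum among $x$ values, without access to the values~\cite{FH11}.
\item Predecessor search among $x$ integers in $[0,n]$ takes $O(\log\log n)$ time with $O(x\log n)$ words and $O(x\log^2n)$ preprocessing~\cite{Willard,HMP}.
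\end{itemize}

\noindent{\bf Submatrix queries in Monge matrices~\cite{GMW20}.} {\em An index of $O(n)$ words, built in $O(n\log n)$ time, answers queries in $O(\log\log n)$ time.}

\medskip\noindent
We keep two of its ideas. One is to represent the envelopes of all prefixes of the rows by a single tree. The other, begun in~\cite{GMW14}, is to treat rows and columns separately. A list of \emph{candidates} for a rectangle is a sorted list of some of its rows that includes the row of its maximum. If candidates can be listed in $O(t)$ time for both $M$ and its transpose, then SMAWK on the candidate rows and columns finds the maximum in $O(t)$ time. Table~\ref{table} compares the bounds.

\begin{table}[h]\centering\small
\begin{tabular}{|l|l|l|l|l|}\hline
matrix & space in bits & construction time & query time & \\\hline\hline
Monge & $O(n\log^2n)$ & $O(n\log n)$ & $O(\log^2n)$ & \cite{KMNS}\\
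Monge & $O(n\log n)$ & $O(n\log n)$ & $O(\log n)$ & \cite{GMW14}\\
Monge & $O(n\log n)$ & $O(n\log n)$ & $O(\log\log n)$ & \cite{GMW20}\\
Monge & $O(n\alpha/t)$ & $O(n+(n\alpha/t)\log n)$ & $O(t)$ & Theorem~\ref{thm:main}\\\hline
Partial Monge & $O(n\log n)$ & $O(n\log n)$ & $O(\alpha\log n)$ & \cite{GMW14}\\
Partial Monge & $O(n\log n)$ & & $O(\log\log n)$ & \cite{GMW20}\\
Partial Monge, given shape & $O(n\alpha/t)$ & $O(n\alpha+(n\alpha/t)\log n)$ & $O(t)$ & Theorem~\ref{thm:partial}\\\hline
Monge & $\Omega(n\alpha/t)$ & any & $O(t)$ & Corollary~\ref{cor:tight}\\
Monge & any & $\Omega(n+(n/t)\log n)$ & $O(t)$ & Theorem~\ref{thm:buildlb}\\\hline
\end{tabular}
\caption{Previous and new bounds, for $\log\log n\le t\le n/\log n$.}\label{table}
\end{table}

\section{Sublinear-Space Data Structures}\label{sec:index}

Let $s$ be the largest power of two not exceeding $\max\{1,t/\alpha\}$. Cut the rows into $N=n/s$ \emph{groups} of $s$ rows. Then $\log n\le N=O(n\alpha/t)$, and our goal is $O(N)$ bits. Put $H=\min\{\log N,3\lceil\log\log n\rceil\}$.

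Consider the complete binary tree over the groups, and identify each node with its rows. Groups have height $0$. An internal node $v$ has an upper child $v_0$, a lower child $v_1$ and a breakpoint $\theta_v=\theta(v_0,v_1)$, the analogue of a bridge in~\cite{OvL}. The \emph{path of column $c$} from $v$ moves to $v_0$ if $c<\theta_v$ and to $v_1$ otherwise, and continues by the same rule. It ends in the group containing $r_v(c)$.

The \emph{$j$-window} of a row is the aligned interval of $\lceil s/2^j\rceil$ rows containing it. Inside a known node of height $h$ it is specified by $h+j$ bits. By Proposition~\ref{prop:wit}, the $j$-windows of the witnesses of $\theta$ let us test whether $\theta\le c$ in $O(s/2^j+1)$ time: we scan both windows in column $c$.

\begin{lemma}[the micro data structure]\label{lem:micro}
With $O(N)$ bits, candidates for $u\times[a,b]$ can be listed in $O(s+h)$ time, for any node $u$ of height $h\le H$ and any column interval $[a,b]$.
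\end{lemma}
\begin{proof}
An internal node $w$ of height $j\le H$ stores the $j$-windows of the witnesses of $\theta_w$. It also stores the turns of the paths of $\theta_w-1$ and of $\theta_w$ from $w$. Its \emph{side rectangles} are
\begin{itemize}
\item $v_1\times[\theta_v,\theta_w)$, for each internal $v$ on the first path with $\theta_v<\theta_w$, and
\item $v_0\times[\theta_w,\theta_v)$, for each internal $v$ on the second path with $\theta_v>\theta_w$.
\end{itemize}
For each of them, $w$ stores the $j$-window of the row of its maximum. All this fits in a record of $O(j^2)$ bits, and $\sum_j j^2N/2^j=O(N)$.

A query follows the paths of $a$ and $b$ from $u$. If they reach the same group, we report it. Otherwise they part at a node $w$ with $a<\theta_w\le b$, and the maximum lies in $w_0\times[a,\theta_w)$ or $w_1\times[\theta_w,b]$. We treat the first rectangle; the second is symmetric.

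We continue along the path of $a$, maintaining a rectangle $v\times[a,\theta_w)$ with $v$ on the path of $\theta_w-1$ from $w$. Initially $v=w_0$. If $v$ is a group, we report it and stop. If $a$ and $\theta_w-1$ turn to the same child of $v$, so do all columns between them, and we replace $v$ by that child. Otherwise $a<\theta_v<\theta_w$, and the maximum lies in $v_0\times[a,\theta_v)$ or in the side rectangle $v_1\times[\theta_v,\theta_w)$ of $w$. We report the window stored for the latter and replace $(v,w)$ by $(v_0,v)$.

A node of height $j$ on the path is tested once and supplies at most one window, at a cost of $O(s/2^j+1)$. These costs sum to $O(s+h)$. The windows lie in successive subtrees hanging on one side of the path, so they are disjoint and are found in monotone order.
\qed\end{proof}

\paragraph{\bf A data structure for prefixes.}
Fix a node of height $h$ and a height $g<h$. Call its descendants $U_1,\dots,U_m$ of height $g$ its \emph{units}, and put $P_x=U_1\cup\dots\cup U_x$.

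\begin{lemma}\label{lem:prefix}
Given the micro data structure, candidates for any $P_x\times[a,b]$ can be listed
\begin{enumerate}
\item[(i)] in $O(s+h)$ time with $O(m(g+1))$ further bits, if $h\le H$;
\item[(ii)] in $O(s+\log\log n)$ time with $O(m\log^2n)$ further bits, if $g=H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\theta_0=-1$, $\theta_1=0$, and $\theta_x=\theta(P_{x-1},U_x)$ for $x>1$. The \emph{prefix tree} has vertices $0,\dots,m$, and the parent $p(x)$ is the largest $y<x$ with $\theta_y<\theta_x$. The numbering is a preorder, so $O(m)$ bits support depths and level ancestors.

Fix $x$, and let $y(c)$ be the largest $y\le x$ with $\theta_y\le c$. Equivalently, it is the lowest such ancestor of $x$, counting $x$ itself. The unit $U_{y(c)}$ is the last one in $P_x$ that beats all its predecessors in column $c$, so it contains $r_{P_x}(c)$. It follows that if $p(y)\ne0$, the witnesses of $\theta_y$ lie in $U_{p(y)}$ and $U_y$. If $p(y)=0$, then $\theta_y=0$ and no witnesses are needed.

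For $p(y)\ne0$ let $E_y=U_{p(y)}\times[\theta_{p(y)},\theta_y)$. Let $y(a)=y_0,y_1,\dots,y_k=y(b)$ be the downward path. All column maxima of the query lie in its subrectangles
\[
U_{y_0}\times[a,b],\qquad E_{y_2},\dots,E_{y_k},\qquad U_{y_k}\times[a,b].
\]
Lemma~\ref{lem:micro} handles the first and the last. It remains to find $y(a)$ and $y(b)$ and to handle the $E_{y_i}$.

(i) For a shift $0\le\delta<m$ let $D(y)=\mathrm{depth}(y)+\delta$. The \emph{level} of $y$ is the largest $j\le\log m$ such that $2^j$ divides $D(y)$. Choosing the bits of $\delta$ from the lowest up, we ensure that at most $m/2^j$ non-root vertices have level at least $j$.

A vertex $y$ of level $j$ stores the $j$-windows of the witnesses of $\theta_y$. For each $i\le j$, consider the \emph{run} of $2^i$ vertices going up from $y$. If they all have rectangles $E$, then $y$ stores which rectangle contains the largest entry, and the $i$-window of that entry's row. The record of $y$ has $O((j+1)(j+g+1))$ bits, so the total is $O(m(g+1))$.

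We determine $D(y(c))<2m$ bit by bit, from the highest. Bit $j$ needs at most one test, at an ancestor of $x$ whose $D$-value is an odd multiple of $2^j$. That vertex has level $j$, so the test costs $O(s/2^j+1)$.

Next, the $D$-values of $y_2,\dots,y_k$ split into intervals of the form $((q-1)2^i,q2^i]$, at most two for each $i$. Each is a run stored at its lowest vertex, and we report its window. These windows lie in distinct units, in the order of the runs. Both steps take $O(s+\log m)$ time.

(ii) Here we can store the breakpoints explicitly, as in~\cite{GMW20}. Decompose the tree into heavy paths, each with a predecessor structure on its breakpoints. Every vertex lists the $O(\log n)$ heavy paths above it, with the vertices at which its root path leaves them. A binary search in this list and one predecessor query find $y(c)$. Every vertex also stores the position of the largest entry for its run of each length $2^i$. Two overlapping runs cover $y_2,\dots,y_k$.
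\qed\end{proof}

\paragraph{\bf A sublinear-space submatrix data structure.}
We now choose a unit height $\pi(h)$ for every height $h$. The next lemma is a form of the inverse-Ackermann range decomposition of Yao~\cite{Yao} and of Alon and Schieber~\cite{AS87}.

\begin{lemma}\label{lem:heights}
There is a tree on $\{0,\dots,H\}$ with root $0$, parents $\pi(h)<h$ and depth at most $\alpha+1$, in which each $g$ has at most $2g+1$ children and each non-leaf child of $g$ is at least $2g$.
\end{lemma}
\begin{proof}
We show that for $1\le g<e\le A_k(g)$ the interval $[g,e)$ carries such a tree with root $g$ and depth at most $k$. For $k=0$ it is a single vertex. For $k>0$, make $g+1,\dots,2g$ leaves. Put $x_0=2g+1$ and $x_{i+1}=A_{k-1}(x_i)$, and attach the inductive trees on $[x_i,x_{i+1})$ for $0\le i\le g$. Discard all vertices from $e$ on. The interval is covered because $x_{g+1}\ge A_k(g)$. Finally, attach the tree on $[1,H+1)$ with $k=\alpha$ to the root $0$.
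\qed\end{proof}

\begin{theorem}\label{thm:main}
Let $\log\log n\le t\le n/\log n$. Every $n\times n$ Monge matrix has an index of $O(n\alpha(n)/t)$ bits that answers submatrix maximum queries in $O(t)$ time. It can be built in $O(n+(n\alpha(n)/t)\log n)$ time.
\end{theorem}
\begin{proof}
Set $\pi(h)=H$ for $h>H$. Apply Lemma~\ref{lem:prefix} to every node of height $h>0$, with $g=\pi(h)$. Up to a constant factor, the number of bits is at most
\[
\sum_{g\ge0}(2g+1)(g+1)\frac N{2^g}\;+\;(\log N-H)\frac N{2^H}\log^2n=O(N).
\]
We join all prefix trees under a common root, and concatenate the records, marking their starts in a bit vector. The map $\pi$ and the offsets for each height take $O(\log^2N)$ bits. We repeat everything for the rotated matrix, which turns suffixes into prefixes, and then for the transpose.

Given $R\times C$, report the rows in the incomplete groups at the ends of $R$. If only one group remains, report it too. If more remain, they form a suffix of $v_0$ and a prefix of $v_1$ for some node $v$. A prefix of a node of height $h>0$ consists of a \emph{piece} $P_x$ followed by a prefix of a node of height $\pi(h)$; either may be empty. Iterating gives $O(\alpha)$ pieces, in nodes of heights $h,\pi(h),\pi(\pi(h)),\dots$, and at most one further group.

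At most one of these heights exceeds $H$. By the last property in Lemma~\ref{lem:heights}, the others sum to at most $3H$. Lemma~\ref{lem:prefix} therefore lists candidates for all pieces in $O(s\alpha+\log\log n)=O(t)$ time. The suffix and the columns are handled in the same way, and SMAWK finishes the query. The construction is given in the next section.
\qed\end{proof}

\section{Constructing the Data Structure}\label{sec:build}

We have $O(n+N\log n)$ time, that is, $O(s+\log n)$ per group.

\paragraph{\bf Finding breakpoints.}
Plain binary search would multiply these two terms. We combine prune and search~\cite{Megiddo} with two devices from noisy binary search: a backtracking walk~\cite{FRPU} and taking quantiles of the visited points~\cite{GP24}. Gao et al.~\cite{Gao} obtained a bound of the same form for finding extrema with unary tests.

\begin{lemma}\label{lem:bridge}
If $P$ and $Q$ have $x$ rows in total, then $\theta=\theta(P,Q)$ and its witnesses can be found in $O(x+\log n)$ time.
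\end{lemma}
\begin{proof}
We maintain an integer interval $I\ni\theta$ and discard rows that are not needed as witnesses. Let $x$ denote the current number of rows. Scanning a column compares $\theta$ with a given integer in $O(x)$ time. When $x<18$ we finish by binary search.

Otherwise a round forms $k=8\lfloor(x-2)/16\rfloor$ disjoint pairs of rows, each within $P$ or within $Q$. The breakpoint $\varphi_i$ of pair $i$ can be compared with an integer in $O(1)$ time. If $\varphi_i\notin I$, one known row of the pair loses in both columns $\theta-1$ and $\theta$, and can be discarded.

Consider the implicit binary tree that halves $I$ repeatedly, stopping at singletons or at depth $k/4$. Call its leaves \emph{cells}, and assign each $\varphi_i$ to the nearest cell. Walk $k$ steps from the root. Step $i$ moves one edge, up or down, towards the cell of $\varphi_i$, or stays if it is already there. A step takes $O(1)$ time. Its starting node nominates three integers: its smallest, its largest, and the largest in its left child (at a leaf, its smallest again).

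Let $e_1$ and $e_2$ be the cells of the $(k/8)$-th smallest and the $(k/8)$-th largest $\varphi_i$. Call the cells from $e_1$ to $e_2$ \emph{central}, and let $K$ be the smallest connected subtree containing them. Fewer than $k/4$ steps aim at a non-central cell. Every other step decreases the distance to $K$ or stays in $K$. The initial distance is at most $k/4$, so at most $3k/4$ steps start outside $K$.

Every node of $K$ nominates an integer in a central cell. Hence the central nominees occupy at least $k/4$ consecutive ranks among all $3k$ nominees. Using linear-time selection, find the twelve nominees whose ranks are multiples of $k/4$. Compare $\theta$ with both ends of their cells and shrink $I$ accordingly.

One of these cells is central. So either $I$ now lies within one cell, or at least $k/8$ of the $\varphi_i$ lie outside $I$ and we discard $k/8$ rows. A round costs $O(x)$. Rounds of the second kind have geometrically decreasing costs. A round of the first kind determines $\theta$ or lowers $\lceil\log|I|\rceil$ by $k/4=\Omega(x)$. The bound follows, and two final scans find the witnesses.
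\qed\end{proof}

Now let $U$ and $V$ be nodes of height $g$, with $U$ above $V$, whose internal breakpoints are known. We can test whether $\theta=\theta(U,V)\le c$ in $O(s+g)$ time by following the paths of $c$ from $U$ and $V$. With $2g$ such tests we follow the path of $\theta-1$ from $U$ and the path of $\theta$ from $V$. They end in groups containing the witnesses, to which we apply Lemma~\ref{lem:bridge}. Thus finding $\theta(U,V)$ costs
\begin{equation}\label{eq:cost}
O((g+1)(s+g)+\log n).
\end{equation}
Working bottom up, we obtain all $\theta_v$, at all heights, in $O(n+N\log n)$ time.

A prefix tree is built incrementally. To add $x$, start at $y=x-1$ and move to $p(y)$ while $y\ne0$ and $\theta(U_y,U_x)\le\theta_y$. This inequality is equivalent to $\theta_x\le\theta_y$, since either $\theta_y=n$ or $U_y$ contains $r_{P_{x-1}}(\theta_y)$. So we stop at $y=p(x)$. Then $\theta_x=0$ if $y=0$, and otherwise $\theta_x=\theta(U_y,U_x)$ by Proposition~\ref{prop:wit}.

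Each vertex is skipped at most once, so we pay~(\ref{eq:cost}) $O(1)$ times per unit. Over all prefix trees there are at most $(2g+1)N/2^g$ units of height $g<H$, and $O(N/\log^2n)$ units of height $H$. The total time is again $O(n+N\log n)$, including the search structures of Lemma~\ref{lem:prefix}(ii).

\paragraph{\bf Finding the stored maxima.}
We compute these in one batch.

\begin{lemma}\label{lem:batch}
Suppose an $x\times y$ matrix and its transpose are TM. Partition its rows and its columns into intervals, forming a grid of blocks. The maxima of any $X$ given blocks can be found in $O(x+y+X)$ time.
\end{lemma}
\begin{proof}
Radix sort the blocks and remove duplicates. For a row interval $G$ with $X_G$ given blocks, run SMAWK on $G$ and the first and last columns of these blocks. A block $G\times[a,b]$ can then be trimmed to the rows $[r_G(a),r_G(b)]$ without losing its maximum. By monotonicity, the trimmed heights sum to at most $|G|+X_G$. Trim the columns of the original blocks symmetrically. The doubly trimmed blocks have total perimeter $O(x+y+X)$, and we run SMAWK on each.
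\qed\end{proof}

\begin{lemma}\label{lem:offline}
The maxima of $O(N)$ rectangles, each a group times a column interval, can be found in $O(n+N\log n)$ time.
\end{lemma}
\begin{proof}
Form groups and a binary tree over the columns too, and compute its breakpoints, which are now rows. For each column node $v$, partition the rows into intervals according to the column group containing their maximum within $v$. If $v$ has height $h$, there are at most $2^h$ intervals. They are obtained by cutting the lists of its children at its breakpoint, in $O(N\log N)$ time overall.

Split each rectangle into at most two rectangles of width less than $s$ and $O(\log n)$ rectangles $G\times v$. SMAWK handles the narrow ones in $O(Ns)=O(n)$ time. Radix sort the others and remove duplicates. For each $v$, merge its list of intervals with the $X_v$ groups $G$ paired with it. This gives at most $2^h+X_v$ intersecting pairs. Each specifies an $s\times s$ block, and the blocks for $G$ contain all row maxima of $G\times v$. Apply Lemma~\ref{lem:batch} to the resulting $O(N\log n)$ blocks.
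\qed\end{proof}

There are $O(N)$ side rectangles and rectangles $E_y$. Each is a node $v$ of some height $g\le H$ times a column interval. Run the query of Lemma~\ref{lem:micro} on it, using the exact breakpoints. In $O(g+1)$ time this reduces it to at most two rectangles as in Lemma~\ref{lem:offline} and $O(g)$ side rectangles whose row sets are proper descendants of $v$. By the counts above, these costs sum to $O(N)$. We apply Lemma~\ref{lem:offline} once and then evaluate all rectangles in order of height. The maximum for a run is the larger of those for its two halves. All windows can now be written down, which completes the proof of Theorem~\ref{thm:main}.

\section{A Data Structure for Partial Matrices}\label{sec:partial}

A \emph{partial} Monge matrix may have blank entries. The defined entries of every row and column form an interval, and the Monge inequality is required when its four entries are defined. A query asks for the largest defined entry in a rectangle. As in~\cite{GMW14}, we assume that no row or column is empty and that consecutive rows overlap.

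Let row $i$ be defined on $[\ell_i,\rho_i]$. The sequence $\ell_i$ is non-increasing and then non-decreasing, and $\rho_i$ behaves oppositely. We say that the \emph{shape is given} if these endpoints, and those of the columns, are available in constant time. Otherwise they can be stored in $O(n)$ further bits, by writing their differences in unary.

We first need a version of the filling lemma of~\cite{GMW14} that uses no space.

\begin{lemma}\label{lem:fill}
Given the shape, the blanks can be filled implicitly so that the matrix and its transpose are TM and comparisons take constant time.
\end{lemma}
\begin{proof}
A blank $(i,c)$ is \emph{upper} or \emph{lower} relative to the defined part of its column, and \emph{left} or \emph{right} relative to that of its row. Assign the following keys, compared lexicographically and then by position:
\[
\begin{array}{c|c|c|c|c}
\text{upper left}&\text{lower right}&\text{defined}&\text{upper right}&\text{lower left}\\\hline
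(2,-i-c)&(1,i+c)&(0,M[i,c])&(-1,i-c)&(-2,c-i)
\end{array}
\]
For rows $i<i'$ the columns fall into three consecutive ranges. In the first, the two rows have a left blank and no right blank, and the keys make $i$ win. In the last, they have a right blank and no left blank, and $i'$ wins.

If the rows overlap, both are defined in the middle range and the Monge inequality applies. Otherwise each middle column is defined somewhere between $i$ and $i'$. The two blanks are then of two different types, the same two throughout the range, so the winner is constant. The argument for the transpose is the same.
\qed\end{proof}

\begin{theorem}\label{thm:partial}
The space and query bounds of Theorem~\ref{thm:main} hold for partial Monge matrices of a given shape, with construction time $O(n\alpha(n)+(n\alpha(n)/t)\log n)$.
\end{theorem}
\begin{proof}
Build the index of Theorem~\ref{thm:main} for the filled matrix. For a row interval $P$ let $\ell(P)=\max_{i\in P}\ell_i$, which is attained at an end of $P$. The \emph{left fringe} $F(P)$ consists of the defined entries of $P$ to the left of column $\ell(P)$. Right fringes are symmetric. Call $P$ \emph{joined} if its rows share a defined column. If a joined $P$ is split into intervals $P'$ and $P''$, then
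\begin{equation}\label{eq:fringe}
F(P)=F(P')\cup F(P'')\cup\bigl(P'\times[\ell(P'),\ell(P))\bigr)\cup\bigl(P''\times[\ell(P''),\ell(P))\bigr),
\end{equation}
and both rectangles are fully defined.

In each prefix structure, mark $x$ if $P_x$ is joined and the maximum of $F(P_x)$ exists and is not in $F(P_{x-1})$. Record whether it lies in $U_x$, and if so store its $g$-window, where $g$ is the unit height. If not, then by~(\ref{eq:fringe}) it is the maximum of $P_{x-1}\times[\ell(P_{x-1}),\ell(P_x))$. Do the same for suffixes and for right fringes. Also store a range maximum structure over the maxima of the groups. Repeat all this for the transpose. The additions take $O(N)$ bits.

The fringes of the groups have total width $O(n)$, so the Klawe--Kleitman algorithm finds their maxima in $O(n\alpha)$ time. A group is covered by its two fringes and at most one fully defined rectangle. Equation~(\ref{eq:fringe}) then gives the fringe maxima of all joined nodes, prefixes and suffixes. In total we need $O(N)$ queries to fully defined rectangles, at a cost of $O(Nt)=O(n\alpha)$.

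Given $R\times[a,b]$, cut $R$ into at most five intervals according to whether the rows are defined at $a$ and at $b$. We reduce each interval to fully defined subrectangles of the query and a few \emph{loose} rows.
\begin{enumerate}
\item If the rows are defined at both columns, they form one rectangle.
\item If they are defined at neither, then by connectivity either all of them miss $[a,b]$ or all lie within it. In the latter case the incomplete groups at the ends and the best complete group become loose.
\item If they are defined only at $b$, decompose the interval into pieces as in Theorem~\ref{thm:main}, and make the $O(s)$ leftover rows loose. A piece $P_x$ contributes the rectangle $P_x\times[\ell(P_x),b]$ and its fringe $F(P_x)$. The last marked $y\le x$, found by rank and select, reduces the fringe to one more rectangle or to a window of loose rows. (If there is no such $y$, the fringe is empty.) Suffix pieces, and rows defined only at $a$, are symmetric.
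\end{enumerate}
The unit heights along a chain of pieces are distinct, so there are $O(s+\alpha)$ loose rows. There are $O(\alpha)$ rectangles, at most two per piece in case~3. As before, a sorted list of all their candidates takes $O(t)$ time. The transposed procedure gives $O(t)$ columns, loose or candidate, that include the column of the answer. We restrict the matrix to these columns.

On the loose rows, the Klawe--Kleitman algorithm takes $O((s+\alpha)\alpha+t)=O(t)$ time. On the candidate rows, the sides of the rectangles define a grid of $O(\alpha^2)$ blocks. Lemma~\ref{lem:batch} finds the maxima of those lying in a rectangle in $O(t)$ time. The largest entry found is the answer.
\qed\end{proof}

\section{Lower Bounds}\label{sec:lower}

Our query pays $O(s)$ for each of $O(\alpha)$ pieces. To show that this product is unavoidable, we construct matrices in which very many queries have $\Omega(\alpha)$ contenders, and then hide each contender among many rows.

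\paragraph{\bf Monge matrices with many ties.}
A matrix is \emph{strictly Monge} if each row minus the preceding row is strictly increasing. Adding a constant to a column preserves this. Let $\Gamma$ be strictly Monge, and for each of its rows $p$ let $B_p$ be a strictly Monge block with the same columns. \emph{Substituting} the blocks into $\Gamma$ gives the matrix with entries $W\Gamma[p,c]+B_p[i,c]$, with rows ordered by $(p,i)$. It is strictly Monge for large $W$. To \emph{stack} blocks is to substitute them into $\Gamma[p,c]=pc$.

A \emph{$k$-tie} is a column $c$ and a set $T$ of $k$ rows, each of which attains the maximum of column $c$ over the \emph{span} $[\min T,\max T]$. In every family of ties below, ties in the same column have disjoint spans. A \emph{$(k,d)$-gadget} is a strictly Monge matrix with $m$ rows and a family of at least $dm/2$ $k$-ties.

The following double induction is modelled on that for Davenport--Schinzel sequences~\cite{HS86}. Klawe~\cite{Klawe} obtained an inverse-Ackermann lower bound for a different matrix searching problem, and our ties resemble Sundar's $k$-turns in binary trees~\cite{Sundar}.

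\begin{lemma}\label{lem:gadget}
For all $k,d\ge1$ there is a $(k,d)$-gadget with at most $A_{2k}(d)$ rows.
\end{lemma}
\begin{proof}
A single row with enough columns is a $(1,d)$-gadget and a $(k,0)$-gadget. For $k\ge2$, let $\Gamma$ be a $(k,d)$-gadget with $m$ rows, and put $y_d=m+d+1$. Let $\Gamma'$ be a $(k-1,2y_d)$-gadget with $m'$ rows, and keep exactly $X=y_dm'$ of its ties. We build a $(k,d+1)$-gadget. Its \emph{early} columns are those of $\Gamma$, and they are followed by \emph{late} columns, those of $\Gamma'$.

Suppose row $p$ of $\Gamma'$ is the last row of $x_p$ ties, in columns $c_1<\dots<c_{x_p}$. Its block $B_p$ has rows $0,1,\dots,m\lceil x_p/m\rceil$. In the early columns, the rows $i\ge1$ are a stack of $\lceil x_p/m\rceil$ copies of $\Gamma$. In late column $c$, row $i\ge1$ has entry $(L+c)i$, for a large $L$. In column $c_j$, row $0$ has the same entry as row $x_p+1-j$, so these two rows form a $2$-tie. The prescribed differences
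\[
B_p[1,c_j]-B_p[0,c_j]=-(L+c_j)(x_p-j)
\]
increase strictly with $j$. We can therefore interpolate the rest of row $0$ so that $B_p$ is strictly Monge. Shift each column $c_j$ so that its $2$-tie has value $0$, and every other column so that its maximum is $0$.

Extend $\Gamma'$ to the early columns, keeping it strictly Monge, and substitute the blocks. The ties of all copies of $\Gamma$ survive. Every tie of $\Gamma'$ yields a $k$-tie, consisting of the $2$-tie in its last block and one row of value $0$ from each of its other blocks. Spans in a common column remain disjoint.

The result has $Q+m'$ rows, where $Q=\sum_pm\lceil x_p/m\rceil\le X+mm'$, and at least $dQ/2+X$ ties. Since $2X=X+(m+d+1)m'\ge Q+(d+1)m'$, it has at least $(d+1)(Q+m')/2$ ties, as required.

For the size, $Q+m'\le2y_dm'$, so $y_{d+1}\le3y_dm'$. Let $f=A_{2k-2}$. Then $f(x)\ge A_2(x)\ge3x^2$, and $m'\le f(2y_d)$ by induction on $k$. Hence $y_{d+1}\le f^{(3)}(y_d)$. As $y_0=2$, we get $y_d\le f^{(3d)}(2)\le A_{2k-1}(3d)\le A_{2k}(d)$.
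\qed\end{proof}

An index could afford to describe a few rows that occur in many ties, so we spread the ties evenly.

\begin{lemma}\label{lem:balanced}
For $k\ge1$ and even $d\ge2$ there is a strictly Monge matrix with $m\le2A_{2k}(d)$ rows, at most $dm/2$ columns, and between $dm/4$ and $dm/2$ $k$-ties, in which each row belongs to at most $kd/2$ ties.
\end{lemma}
\begin{proof}
Take the gadget of Lemma~\ref{lem:gadget}, with $m_0$ rows. Keep exactly $dm_0/2$ ties and only their columns. Divide the ties containing row $p$, in column order, into batches of $kd/2$, the last possibly smaller. Let $B_p$ have one row per batch, and at least one row. Put $B_p[j,c]=-(j-\phi(c))^2$, where $\phi$ is strictly increasing and $|\phi(c)-j|<1/2$ on the columns of batch $j$. This block is strictly Monge. Shift its column maxima to $0$ and substitute. Row $j$ of $B_p$ now replaces $p$ in the ties of batch $j$. The new matrix has between $m_0$ and $2m_0$ rows.
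\qed\end{proof}

\paragraph{\bf The size of the index.}
A \emph{subcolumn} query is a query with a single column. The second case of the next proof adapts the deletion argument of Golynski~\cite{Golynski}.

\begin{theorem}\label{thm:spacelb}
Let $\log n\le S\le n/2$. If an index of $S$ bits answers subcolumn queries in all $n\times n$ Monge matrices with at most $t$ comparisons, then $t=\Omega(n\alpha(n)/S)$. This holds even if all other computation is free.
\end{theorem}
\begin{proof}
Let $d=2^{2k+10}$, with $k$ maximal such that $dA_{2k}(d)\le\log n$. Since $A_j(1)\ge2^j$, we have $A_{2k}(d)\le A_{2k+11}(1)$, and so $2^{dA_{2k}(d)}\le A_{2k+13}(1)$ for every $k$. Thus $k=\Omega(\alpha(n))$. Stack copies of the matrix of Lemma~\ref{lem:balanced} to obtain a matrix $\Gamma$ with $N$ rows, $S\le N\le2S$. It has $X$ ties, where $dN/4\le X\le dN/2$.

Replace each row $p$ by a \emph{band} of $q=\lfloor n/N\rfloor$ rows $(p,i)$, $0\le i<q$. In each band choose a uniformly random \emph{hidden} row $z_p$. If $p$ belongs to a tie in column $c$, let the bit $y_{p,c}$ be $1$ with probability $1/(16k)$; otherwise $y_{p,c}=0$. All choices are independent. Put
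\[
M[(p,i),c]=\Gamma[p,c]+\eta\,y_{p,c}+W^2c-W(pq+i+1)\,[i\ne z_p].
\]
For small $\eta>0$ this matrix is Monge, since $\Gamma$ is strictly Monge and the last two terms depend only on the column or only on the row. Repeat the last row and column to make it $n\times n$.

A \emph{probe} to a row reveals whether it is hidden. If it is, the probe \emph{finds} the band and reveals all its bits $y_{p,c}$. For large $W$, probing the two rows involved determines the outcome of any comparison. Call a tie \emph{null} if its $k$ bits are $0$. The \emph{query of a tie} asks for the maximum in its column over the bands of its span. The answer lies in a hidden row, and its bit is $0$ exactly when the tie is null. So the index and $t'=2t+1$ probes decide whether a tie is null. A query run with a wrong index is cut off after $t'$ probes.

Suppose that $t'\le\varepsilon kq$ for a small constant $\varepsilon$. Given the input and its index, start with $Z=\emptyset$. While $|Z|<N/8$ and the query of some tie finds at least $k/2$ bands outside $Z$, add those bands to $Z$. By Markov's inequality, more than $X/4$ ties are non-null with probability at most $1/4$. We show that each of the following two cases has probability below $1/4$. This is a contradiction, since the three events cover all inputs.

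\emph{Case 1: the process ends with $|Z|\ge N/8$.} Then the queries of some $\lambda=\lceil N/(4k)\rceil\le2N/k$ ties together find at least $u=\lceil N/8\rceil$ bands. Fix all bits $y$, an index value and a set of $\lambda$ ties, and run their queries in a fixed order. Suppose we also fix the first $u$ times at which a new band is found. This determines the run up to the last of these times, and hence prescribes $u$ of the $z_p$. So the probability of finding $u$ bands is at most
\[
\binom{\lambda t'}{u}q^{-u}\le\Bigl(\frac{e\lambda t'}{uq}\Bigr)^u\le(16e\varepsilon)^{N/8}.
\]
There are at most $2^N$ index values and $\binom X\lambda\le(2edk)^{2N/k}=2^{O(N)}$ sets of ties. For a small enough absolute constant $\varepsilon$, the union bound is below $1/4$.

\emph{Case 2: it ends with $|Z|<N/8$, and at most $X/4$ ties are non-null.} At most $(kd/2)|Z|/(k/2)\le X/2$ ties have more than $k/2$ members in $Z$. So at least $X/4$ null ties have at least $k/2$ members outside $Z$. The query of such a tie finds fewer than $k/2$ bands outside $Z$, and therefore misses one of these members. A uniformly random subset $F$ of the bands outside $Z$ contains the missed member and no found band with probability at least $2^{-k}$. Hence some $F$ meets at least $2^{-k}X/4\ge2^{k+6}N$ null ties whose queries find no band of $F$.

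Now fix the hidden rows, an index value, a set $F$ of bands, and the bits outside $F$. These determine the set $Y$ of ties that meet $F$ and whose queries answer ``null'' without finding a band of $F$. Case~2 requires, for some index value and some $F$, that $|Y|\ge2^{k+6}N$ and that all ties in $Y$ are indeed null. Each of them has its own bit in $F$, which is still random. So the probability of Case~2 is at most
\[
2^N\cdot2^N\cdot\Bigl(1-\frac1{16k}\Bigr)^{2^{k+6}N}\le4^Ne^{-8N}<\frac14 .
\]
We conclude that $2t+1>\varepsilon kq=\Omega(n\alpha(n)/S)$.
\qed\end{proof}

\begin{corollary}\label{cor:tight}
For $\log\log n\le t\le n/\log n$, the optimal index size for query time $O(t)$ is $\Theta(n\alpha(n)/t)$ bits. This holds for subcolumn and submatrix queries, in Monge matrices and in partial Monge matrices of a given shape.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{thm:main}, \ref{thm:partial} and~\ref{thm:spacelb}. An index with more than $n/2$ bits already satisfies the lower bound. One with fewer than $\log n$ bits can be padded, so its query time is $\Omega(n\alpha(n)/\log n)$, which is not $O(t)$.
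\qed\end{proof}

\paragraph{\bf The construction time.}

\begin{theorem}\label{thm:buildlb}
Let $1\le t\le n/\log n$. Building an index of any size that answers subcolumn queries in Monge matrices with $t$ comparisons requires $\Omega(n+(n/t)\log n)$ comparisons.
\end{theorem}
\begin{proof}
We let a comparison reveal the values of both entries. First consider the matrices with one row of ones and zeros elsewhere. An adversary answers $0$ as long as it can. So the construction and one query together must read at least $n-1$ rows, which gives $\Omega(n)$.

Next, cut the rows into bands of $q=2t+2$ rows. Band $p$ has a secret column $c_p$ and a secret row $z_p$. Its $i$-th row has entry $Wpc-2i$ in columns $c<c_p$, entry $Wpc+[i=z_p]$ in column $c=c_p$, and entry $Wpc+2i$ in columns $c>c_p$. For large $W$ the matrix is Monge.

For each band the adversary keeps an interval of possible values of $c_p$, none of which has been read in that band. When one is read, it keeps the larger side, or fixes both secrets if no other value is left. Suppose the construction reads some complete band at most $\log n$ times. Then its interval is still nonempty. Fix $c_p$ in it, and fix the other bands consistently. The index is now the same for all $q$ choices of $z_p$. The query for this band and column $c_p$ must identify $z_p$, which cannot be done by reading $2t=q-2$ entries. Hence the construction reads at least $\lfloor n/q\rfloor\log n$ entries.
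\qed\end{proof}

\end{document}
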